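\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage{amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\makeatletter\let\c@equation=\c@theorem\makeatother
\renewcommand{\theequation}{\thetheorem}

\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\calj}{\mathcal{J}}

\title[Counting products of commutators]
{The number of ways to write an element of a free group as a product of commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f(g)$ be the largest number of essentially different ways, in the sense
of Sela and Bestvina-Feighn, to write one element of a free group as a
product of $g$ commutators. It is known that $2^g\le f(g)<\infty$. We prove
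$c^g g^{2g}\le f(g)\le C^g g^{2g}$ for absolute constants $c,C>0$.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection{Motivation and summary}

Let $F$ be a free group and $x\in F$. The equation
\begin{equation}\label{eq:surface}
[a_1,b_1]\cdots[a_g,b_g]=x
\end{equation}
describes the maps from a surface of genus $g$ with one boundary component to
a graph which send the boundary to $x$. Twisting along simple closed curves
turns solutions into solutions, so one counts them up to twists. Culler's
method~\cite{Culler} describes solutions by pairing off the letters of $x$.
The estimate that this gives depends on the length of $x$.

In his work on Tarski's problem, Sela~\cite{Sela} proved a general theorem
which implies that the number of classes of non-degenerate solutions has a
bound $f(g)$ that is \emph{independent of $x$}. Uniform bounds of this kind
also occur in the work of Kharlampovich-Myasnikov~\cite{KhM}. Sela argues by
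contradiction with limit actions on real trees and obtains no estimate. He
asked whether his bounds can be arbitrarily large. An example of
Lyndon-Wicks~\cite{LW} shows $f(1)\ge 2$, and Bestvina-Feighn~\cite{BF}
answered Sela's question by proving $f(g)\ge 2^g$. The growth of $f$ was left
undetermined, and we know of no explicit upper bound in the literature.

We determine $f(g)$ up to a factor that is exponential in $g$. The main part
is the upper bound. Its proof is combinatorial and does not use Sela's theorem.

\subsection{Statement of results}

Besides $f$, Bestvina-Feighn introduce three variants $f'$, $\hat f$ and
$\hat f'$. A prime indicates that only solutions generating a root-closed
subgroup of rank $2g$ are counted, and a hat that $g$ has to be the commutator
length of $x$ (see Definition~\ref{def:counting}). The smallest of the four
functions is $\hat f'$ and the largest is $f$.

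\begin{theorem}[Growth of the counting functions]\label{the:growth}
There are constants $c,C>0$ such that for every $g\ge 1$
\[
c^g g^{2g}\;\le\;\hat f'(g)\;\le\; f(g)\;\le\; C^g g^{2g}.
\]
Hence the logarithm of each of the four functions is $2g\log g+O(g)$.
\end{theorem}

The upper bound is derived from the next result. A solution
of~\eqref{eq:surface} is \emph{incompressible} if it kills no homotopically
non-trivial simple closed curve. This holds for all solutions if $g$ is the
commutator length of $x$. A \emph{line} is a family of solutions, indexed by
$t\in\IZ$, in which each $a_i$ and $b_i$ is given by a formula
\[
c_0\,u_1^{\alpha_1+\beta_1t}\,c_1\cdots u_k^{\alpha_k+\beta_kt}\,c_k
\qquad (c_j,u_j\in F,\ \alpha_j,\beta_j\in\IZ).
\]
It \emph{joins} its members for $t=0$ and $t=1$.

\begin{theorem}[Incompressible solutions]\label{the:lines}
There is a constant $C$ with the following property. For every free group $F$,
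every $x\ne 1$ in $F$ and every $g\ge 1$, the incompressible solutions
of~\eqref{eq:surface} can be divided into at most $C^gg^{2g}$ classes such
that any two solutions in the same class are joined by a line, after a
suitable mapping class has been applied to each of them.
\end{theorem}

\begin{remark}[Related results]
Duncan-Vdovina~\cite{DV} have shown that for large $g$ there are words of
genus $g$ which are values of more than $g!$ Wicks forms. Our lower bound uses
their idea of comparing the number of Wicks forms with the number of words. We
have to ensure in addition that the solutions are injective and inequivalent.
For this we label graphs at random, a device due to Gromov~\cite{Gromov}. The
order of growth in Theorem~\ref{the:growth} is the one found by
Kahn-Markovi\'c~\cite{KaM} for surface subgroups of a closed hyperbolic
$3$-manifold group.

Two ingredients of the upper bound are classical. Words with variable
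exponents go back to Lyndon~\cite{Lyndon}. The principle that two long
overlaps in nearly the same position force periodicity is basic in the theory
of word equations and also underlies~\cite{Sela}.
\end{remark}

\begin{remark}[Scope]
Only equation~\eqref{eq:surface} is treated here. We obtain no estimate for
Sela's bound for general systems of equations, and we do not determine the
best constants $c$ and $C$.
\end{remark}

In Section~\ref{sec:review} we recall the definitions, reduce the upper bound
to a statement about pairings of letters and outline the argument.
Section~\ref{sec:words} explains how to cancel words whose exponents are
unknown. The upper bound is proved in Section~\ref{sec:upper}. The lower bound
is proved in Section~\ref{sec:lower}, which is independent of
Sections~\ref{sec:words} and~\ref{sec:upper}.

\section{A brief review of representations and pairings}\label{sec:review}

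\subsection{The counting functions}

Let $S_g$ be the compact orientable surface of genus $g$ with one boundary
component. Its fundamental group $H_g$ is free on $a_1,b_1,\dots,a_g,b_g$, and
the boundary represents $\partial=[a_1,b_1]\cdots[a_g,b_g]$. A \emph{mapping
class} is an automorphism of $H_g$ fixing $\partial$. A solution
of~\eqref{eq:surface} is a homomorphism $h\colon H_g\to F$ with
$h(\partial)=x$. We also call it a \emph{representation} of $x$. The following
definitions are those of~\cite[Section~1]{BF}.

\begin{definition}[Fractional Dehn twist]
A representation $h'$ arises from $h$ by a \emph{fractional Dehn twist} if
there are a splitting of $H_g$ over a cyclic group $Z$ and an element $z\in F$
centralizing $h(Z)$ such that one of the following holds:
\begin{enumerate}
\item $H_g=A*_ZB$ with $\partial\in A$, $h'|_A=h|_A$ and $h'|_B=z\,h|_B\,z^{-1}$;
\item $H_g=\langle A,\tau\mid \tau^{-1}y\tau=\phi(y),\ y\in Z\rangle$ with
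$\partial\in A$, $h'|_A=h|_A$ and $h'(\tau)=z\,h(\tau)$.
\end{enumerate}
These twists generate an equivalence relation $\sim$.
\end{definition}

\begin{definition}[Counting functions]\label{def:counting}
A representation is \emph{$\sim$-injective} if all representations equivalent
to it are injective. It is \emph{admissible} if it is injective and its image
is closed under taking roots. Let $f(g)$ be the supremum over $x\in F$ of the
number of classes of $\sim$-injective representations $H_g\to F$ of $x$. Let
$f'(g)$ be the supremum of the number of images of admissible ones. Define
$\hat f(g)$ and $\hat f'(g)$ in the same way, using only elements $x$ of
commutator length $g$.
\end{definition}

We will use three facts from~\cite{BF}, all stated in its first section.

\begin{proposition}[Bestvina-Feighn]\label{pro:BF}\
\begin{enumerate}
\item\label{BF:mod} We have $h\circ\alpha\sim h$ for every mapping class $\alpha$;
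\item An admissible representation is $\sim$-injective, and all
representations equivalent to it have the same image. Hence
$\hat f'\le f'\le f$ and $\hat f'\le\hat f\le f$;
\item\label{BF:rank} The four functions do not depend on the non-abelian
finitely generated free group $F$.
\end{enumerate}
\end{proposition}

\subsection{Lines and fractional Dehn twists}

\begin{lemma}\label{lem:twists}
If a line joins $h_0$ and $h_1$, and $h_0$ is injective, then $h_0\sim h_1$.
In particular, Theorem~\ref{the:lines} implies the upper bound in
Theorem~\ref{the:growth}.
\end{lemma}

\begin{proof}
Choose generators $z_1,\dots,z_m$ of pairwise non-conjugate maximal cyclic
subgroups of $F$ such that each $u_i$ in the formulas for the line $(h_t)$ is
conjugate to a power of some $z_j$. Let $E$ be obtained from $F$ by
amalgamating $\langle z_j\rangle\times\langle s_j\rangle\cong\IZ^2$ along
$\langle z_j\rangle$ for each $j$. Let $\rho_t\colon E\to F$ be the retraction
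with $\rho_t(s_j)=z_j^t$. The formulas define a homomorphism
$\varphi\colon H_g\to E$ with $\rho_t\circ\varphi=h_t$. It is injective since
$h_0$ is.

Free groups have the big powers property, which goes back to
Baumslag~\cite{Baumslag}: if the $v_i$ are non-trivial and $y_i^{-1}v_iy_i$
does not commute with $v_{i+1}$ for $1\le i<k$, then
$y_0v_1^{n_1}y_1\cdots v_k^{n_k}y_k\neq1$ as soon as all $|n_i|$ are large.
So a non-trivial element of $E$ survives under $\rho_t$ for large $t$. We
conclude $\varphi(\partial)=x$.

Let $H_g$ act via $\varphi$ on the Bass-Serre tree of $E$, and let $v_0$ be
the vertex with stabilizer $F$. The convex hull of $H_gv_0$ exhibits $H_g$ as
the fundamental group of a finite graph of groups with cyclic edge groups.
These are non-trivial, because $\partial$ fixes $v_0$ and lies in no proper
free factor of $H_g$. A vertex group that is mapped into a conjugate of
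$\langle z_j,s_j\rangle$ is cyclic and contains an edge group, so it is mapped
into a conjugate of $\langle z_j\rangle$. Thus $\varphi$ maps each vertex
group into a conjugate of $F$. Hence $h_0$ and $h_1$ agree up to conjugation
on each vertex group, and they agree on the one at $v_0$.

A homomorphism from the fundamental group based at $v_0$ to $F$ is given by
homomorphisms on the vertex groups and, for each edge $\varepsilon$, an
element $\tau_\varepsilon\in F$ that conjugates the two resulting
homomorphisms on the edge group into one another. We have shown that $h_0$ and
$h_1$ can be given by the same homomorphisms on the vertex groups. The two
choices for $\tau_\varepsilon$ then differ by an element centralizing the
image of the edge group. Changing one $\tau_\varepsilon$ is a fractional Dehn
twist for the splitting obtained by collapsing all other edges. Therefore
$h_0\sim h_1$. The last claim follows from this and
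Proposition~\ref{pro:BF}~\eqref{BF:mod}.
\end{proof}

\subsection{Pairings and bands}

Fix a basis of $F$. After a conjugation we may assume that $x=x_1\cdots x_L$
is a cyclically reduced word. We picture it on the interval $[0,L]$.

A \emph{pairing} is an involution $\pi$ of $\{1,\dots,L\}$ with
$x_{\pi(i)}=x_i^{-1}$. Gluing paired edges of the circle labelled by $x$ gives
a labelled ribbon graph $\Gamma_\pi$ with one boundary component. Its genus is
called the genus of $\pi$. A \emph{band} is a maximal family of pairs
$\{i+k,j-k\}$ of $\pi$, where $0\le k<s$. Indices are not read cyclically
here. We call $s$ the \emph{length} of the band. A band occupies two disjoint
intervals of length $s$, its \emph{sides}, which carry mutually inverse words.
The endpoints of the sides are the \emph{corners}.

Replacing the two sides of the $i$-th band from the left by symbols $y_i$ and
$y_i^{-1}$ turns $x$ into a quadratic word $W$, the \emph{form} of $\pi$. So
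$x=W(w_1,\dots,w_n)$, where the $w_i$ are the \emph{band words}. The ribbon
graph $\Gamma_W$ of $W$ has $\Gamma_\pi$ as a subdivision. For each form of
genus $g$ fix an isomorphism $H_g\to\pi_1(\Gamma_W)$ sending $\partial$ to the
loop $W$. Composing it with $y_i\mapsto w_i$ gives a representation $h_\pi$
of $x$.

\begin{lemma}\label{lem:forms}
A pairing of genus $g$ has at most $6g-2$ bands. The number of forms of such
pairings is at most $e^{O(g)}g^{2g}$.
\end{lemma}

Here and below, the constants in $O(\cdot)$ are absolute.

\begin{proof}
The graph $\Gamma_\pi$ has rank $2g$ and no vertex of valence one. Hence at
most $6g-3$ edges remain when its vertices of valence two are erased. These
are the bands, except that the base point may cut one of them in two. The form
is determined by the ribbon graph $\Gamma_W$ with a marked corner. This graph
arises from a planar tree with $O(g)$ edges by matching $4g$ of its leaves.
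There are $e^{O(g)}$ marked trees and at most $(4g)^{2g}$ matchings.
\end{proof}

\begin{definition}[Taut pairing]
A pairing is \emph{taut} if the following never happens: a band $e$ contains a
pair $\{i,j\}$, we have $x_{i+1}=x_{j-1}^{-1}$, and each of $i+1$ and $j-1$
belongs to a band which is different from $e$ and not longer than $e$.
\end{definition}

\begin{lemma}\label{lem:taut}
Every incompressible representation $h\colon H_g\to F$ of $x$ equals
$h_\pi\circ\alpha$ for a taut pairing $\pi$ of genus $g$ and a mapping class
$\alpha$.
\end{lemma}

\begin{proof}
We begin as in~\cite{Culler}. Realize $h$ by a map from $S_g$ to the rose
which reads $x$ along the boundary and is transverse to the midpoints of the
edges. Circles in the preimage of the midpoints bound discs by
incompressibility, so they can be removed. The remaining arcs define a pairing
$\pi$. Every complementary region is mapped to a contractible set and is
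therefore a disc. Thus $S_g$ collapses onto $\Gamma_\pi$, and
$h=h_\pi\circ\alpha$ for a mapping class $\alpha$.

Among the pairings arising in this way choose one whose list of band lengths,
in decreasing order, is lexicographically largest. Suppose that $e$, $i$ and
$j$ violate tautness. The arcs ending in the letters $i+1$ and $j-1$ are
distinct. They are mapped to the same midpoint, and they adjoin one
complementary region from the same side of that midpoint. So a homotopy
supported near a path in this region performs surgery on the two arcs. The new
pairs are $\{i+1,j-1\}$ and $\{\pi(i+1),\pi(j-1)\}$. Now $e$ has become longer,
and no band that was longer than $e$ has lost a pair. This contradicts the
choice of $\pi$.
\end{proof}

\subsection{A strategy}\label{subsec:strategy}

The forms already account for the factor $g^{2g}$. We therefore have to
describe a taut pairing of given form by $O(g)$ bits, up to moving along a
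line, however long $x$ is.

We will remove the bands in order of decreasing length. The longest band that
is left is long compared with the intervals that are left, so its two sides
can be located roughly with few bits. Tautness then determines them exactly,
unless they are periodic. In the periodic case they can slide against one
another by an amount that is too expensive to record. We leave this amount
unknown. The remaining intervals are then words with unknown exponents, and
the main difficulty is to continue with such words at a bounded average cost.

\section{Words with unknown exponents}\label{sec:words}

\subsection{Expressions}

In this section products of words are concatenations, without cancellation. A
word is \emph{indivisible} if it is non-empty and not a proper power. The
theorem of Fine-Wilf~\cite{FW} says that a word of length at least $p+q$ with
periods $p$ and $q$ has period $\gcd(p,q)$. We mostly use it in this form:
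\begin{equation}\label{eq:FW}
\begin{minipage}{0.82\textwidth}
If $u$ and $v$ are indivisible, and $u^\infty$ and $v^\infty$ have a common
prefix of length $|u|+|v|$, then $u=v$.
\end{minipage}
\end{equation}

An \emph{expression} of \emph{depth} $k\ge0$ is a formal product
\[
E=c_0\,u_1^{n_1}\,c_1\cdots u_k^{n_k}\,c_k
\]
with words $c_i$, the \emph{constants}, indivisible cyclically reduced words
$u_i$, the \emph{periods}, and integers $n_i\ge0$. Its \emph{shape} is the
list of its constants and periods. Lengths and prefixes refer to the word
spelled by $E$. The inverse expression is defined in the obvious way.

We will describe procedures which inspect expressions, rewrite them and
\emph{send} bits. An object is \emph{known} if it is determined by the shapes
of the input and the bits sent so far. The outcome of every case distinction
is sent, at a bounded cost, without further mention. Only the following
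\emph{moves} and their inverses are used, always at known places:
\begin{enumerate}[(M1)]
\item splitting a constant into two known words;
\item replacing $u^{n}$ by $u^{n'}u^{n''}$, where $n=n'+n''$;
\item replacing $(ab)^na$ by $a(ba)^n$;
\item replacing $u^n$ by the constant it spells, provided that $n$ is known.
\end{enumerate}
Thus shapes are always known, whereas exponents in general are not. Applying
(M4) is called \emph{resolving} the power.

Suppose that a procedure is run on two inputs of the same shape and sends the
same bits. Let $E$ be an expression occurring in the first run, with exponents
$n_i$, and let $n_i'$ be the exponents of its counterpart in the second run.
For $t\in\IZ$ let $E(t)\in F$ be the element obtained by using the exponents
$(1-t)n_i+tn_i'$.

\begin{lemma}[Interpolation]\label{lem:interpolation}
The moves do not change $E(t)$.
\end{lemma}

\begin{proof}
The moves (M1) and (M3) are identities in $F$ for all integer exponents. The
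condition in (M2) is linear. In (M4) the exponent is the same in both runs.
\end{proof}

A procedure is \emph{cheap} if the total depth of its output is smaller than
that of its input by some $\Delta\ge0$ and it sends $O(1+\Delta)$ bits. A
bounded number of cheap procedures in a row is cheap. So is a loop of cheap
rounds in which every round but the last lowers the depth.

\subsection{Flanks}

\begin{definition}[Flanks and spans]
We define \emph{flanks} by induction on the depth. A constant $c$ is a flank,
and it \emph{fits} into a word $w$ if it is a prefix of $w$. If $Y'$ is a flank
that fits into $u$, then $Y=c\,u^nY'$ is a flank, and it \emph{fits} into $w$
if $c\,u^{n+1}$ is a prefix of $w$. We call $u^n$ the \emph{top power} and
$Y'$ the \emph{tail} of $Y$.

A \emph{span} is an expression $X^{-1}Y$ with flanks $X$ and $Y$.
\end{definition}

\begin{notation}
Put $\widehat Y=c\,u^\infty$ for a flank $Y=c\,u^nY'$, and $\widehat Y=Y$ for a
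constant $Y$.
\end{notation}

The tail is a prefix of $u$. Hence $Y$ is a prefix of the known word
$\widehat Y$. Putting a constant in front of a flank, or resolving its top
power, gives a flank again. Inverses of spans are spans.

The first assertion below is the reason for the definition of fitting. It
transfers any number of nested unknown exponents from one word to another at
no cost.

\begin{lemma}\label{lem:flanks}
Let $Y$ be a flank, and let $z$ be a known indivisible cyclically reduced word.
\begin{enumerate}
\item\label{fl:complement} If $Y$ fits into a constant $w$, then $w$ can be
rewritten as $YX^{-1}$ without sending bits, where $X$ is a flank of the same
depth as $Y$ that fits into $w^{-1}$;
\item\label{fl:cut} If $D\le|Y|$ is known, then $Y$ can be cheaply rewritten as
a flank whose first constant has length at least $D$;
\item\label{fl:absorb} If $Y$ is a prefix of $z^\infty$, then $z^aY$ can be
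cheaply rewritten as a flank;
\item\label{fl:block} The expression $z^aY$ can be cheaply rewritten as
$z^{a'}Y_1$, where $Y_1$ is a flank that does not begin with $z^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
All assertions are immediate for constant $Y$; in~\eqref{fl:absorb} use (M3)
to move $Y$ to the front. Let $Y=c\,u^nY'$. We argue by induction on the depth.

\eqref{fl:complement} Write $w=c\,u^Nw_1$ with $N$ maximal. Then $N$ is known
and $n<N$. Rewrite $w$ as $c\,u^n\cdot u\cdot u^{N-n-1}w_1$. By induction the
middle factor can be rewritten as $Y'X'^{-1}$, where $X'$ fits into $u^{-1}$.
Put $X=w_1^{-1}(u^{-1})^{N-n-1}X'$. It fits into $w^{-1}$ since $N-n\le N$.

\eqref{fl:cut} We may assume $D>|c|$. The number
$k=\lceil(D-|c|)/|u|\rceil$ is known, and $k\le n+1$. If $k\le n$, move $u^k$
into the constant. Otherwise $n=k-1$ is known, and we resolve the top power.

\eqref{fl:absorb} Rewrite $z^aY$ as $c\,v^au^nY'$, where $v$ is a cyclic
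permutation of $z$. Then $u^n$ is a prefix of $v^\infty$. If $u=v$, merge the
two powers. Otherwise let $N$ be maximal such that $u^N$ is a prefix of $v$.
If $n<N$, then $u^nY'$ fits into $v$ and we have a flank. If $n\ge N+2$, then
$|u^{N+1}|>|v|$ and $|u^n|>|u|+|v|$, contrary to~\eqref{eq:FW}. In the
remaining cases $n=N$ and $n=N+1$ we resolve $u^n$.

\eqref{fl:block} If $n=0$, resolve the top power. Let $n\ge1$. Suppose
$\widehat Y=z^\infty$. Write $c=z^kc'$ with $|c'|<|z|$. Then $c\,u^n$ can be
rewritten as $z^{k+n}c'$, and $Y_1=c'Y'$ is shorter than $z^2$. Suppose
$\widehat Y\ne z^\infty$, and let $N$ be maximal such that $z^N$ is a prefix
of $\widehat Y$. We may assume $N\ge2$. By~\eqref{eq:FW} the word $z^{N-1}$ is
a prefix of $cu$. Move one factor $u$ into the constant, and then move
$z^{N-1}$ from the constant into $z^a$.
\end{proof}

\subsection{Cancellation}

To \emph{cancel} two expressions $U$ and $V$ means to rewrite them as $PU_1$
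and $PV_1$ with one and the same expression $P$, which spells their longest
common prefix. The \emph{remainders} $U_1$ and $V_1$ are the output. The depth
of $P$ is not counted.

\begin{lemma}\label{lem:two_flanks}
Two flanks $U$ and $V$ can be cancelled cheaply so that the remainders are
spans. If $V$ is a constant, its remainder is the inverse of a flank.
\end{lemma}

\begin{proof}
Suppose that neither word is a prefix of the other. Then their longest common
prefix is that of $\widehat U$ and $\widehat V$. Its length is known, and we
apply Lemma~\ref{lem:flanks}~\eqref{fl:cut} to both flanks.

So we may assume that $U$ is a prefix of $V$. We describe a cheap round that
either completes the task or lowers the total depth.

Remove the first constant of $U$ from both flanks, using
Lemma~\ref{lem:flanks}~\eqref{fl:cut}. If $U$ was a constant, we are done.
Otherwise we now have $U=u^nU'$, and $V=d$ or $V=d\,v^mV'$. In the latter case
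we resolve $v^m$ and end the round if $m=0$. If $m>0$, we move one factor $v$
into $d$ and keep the notation, so that $d$ ends in $v$. Let $N$ be maximal
such that $u^N$ is a prefix of $d$.

If $n<N$, then $U$ fits into $d$. Rewrite $d$ as $UX^{-1}$ by
Lemma~\ref{lem:flanks}~\eqref{fl:complement}. The remainder of $U$ is empty,
and that of $V$ is $X^{-1}$ or $X^{-1}v^mV'$.

If $n=N$ or $n=N+1$, resolve $u^n$.

Finally let $n\ge N+2$. Then $d=u^Na$, where $u=ab$ and $b$ is non-empty, and
$V$ is not a constant. The part of $u^n$ that starts with the last factor $v$
of $d$ is a prefix of $v^\infty$ of length greater than $|u|+|v|$. Hence
$v=ba$ by~\eqref{eq:FW}. Rewrite $u^n$ as $d\,v^kb$ with $k=n-N-1$. We have
$k\le m$ because $|V'|\le|v|$. Removing $d\,v^k$ from both expressions leaves
the flanks $bU'$ and $v^{m-k}V'$, of smaller total depth.
\end{proof}

\begin{proposition}[Cancellation]\label{pro:cancel}
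Let $z$ be a known indivisible cyclically reduced word.
\begin{enumerate}
\item\label{can:two} If $U$ and $V$ are flanks, then $z^aU$ and $z^bV$ can be
cancelled cheaply so that the remainders are spans;
\item\label{can:one} If $M=z^ac\,(z^{-1})^b$ spells a non-empty reduced word,
then $O(1)$ bits suffice to rewrite it as $PM_1P^{-1}$, where $M_1$ is a span
of depth at most one that spells a cyclically reduced word.
\end{enumerate}
\end{proposition}

\begin{proof}
\eqref{can:two} By Lemma~\ref{lem:flanks}~\eqref{fl:block} we can arrange that
neither $U$ nor $V$ begins with $z^2$. Say $a\le b$. Removing $z^a$ leaves $U$
and $z^\mu V$ with $\mu=b-a$. If $\mu<2$, resolve $z^\mu$ and apply
Lemma~\ref{lem:two_flanks}. Otherwise the longest common prefix is that of $U$
and the constant $z^2$. Cancel these two by Lemma~\ref{lem:two_flanks}. What
is left of $z^\mu V$ is $X^{-1}z^{\mu-2}V$, where the flank $X$ is a prefix of
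$z^{-2}$. This becomes a span when Lemma~\ref{lem:flanks}~\eqref{fl:absorb} is
applied to $(z^{-1})^{\mu-2}X$.

\eqref{can:one} Move factors from $c$ into the two powers until neither $c$
nor $c^{-1}$ begins with $z$. Passing to $M^{-1}$ if necessary, assume
$a\ge b$. Removing $z^b$ and its inverse from the two ends leaves $z^\mu c$.
If $\mu<6$, resolve the power and reduce the constant cyclically.

Let $\mu\ge 6$. The length $D$ of the longest common prefix of $z^\infty$ and
$c^{-1}(z^{-1})^\infty$ is known. Since $z$ is not conjugate to $z^{-1}$, we
get $D<3|z|$ from~\eqref{eq:FW}. Write $z^\mu c=z^3\cdot z^{\mu-6}\cdot z^3c$
and remove $D$ letters from each end. By (M3) the result can be rewritten as a
power followed by a constant, and this is a span.
\end{proof}

\section{The upper bound}\label{sec:upper}

In this section we prove Theorem~\ref{the:lines}. Let $\pi$ be a taut pairing
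of $x$ of genus $g$.

\subsection{The tree of arcs}

Order the bands by decreasing length, breaking ties arbitrarily. An \emph{arc}
of a band $e$ is a maximal interval in $[0,L]$ that is a union of sides of $e$
and of later bands, and contains a side of $e$. Each band has one or two arcs.
Let $\calj$ be the set of all arcs. It is a tree under inclusion, with root
$[0,L]$. The children of an arc $J$ of $e$ are the at most three intervals
left when the sides of $e$ are removed from $J$. No side in $J$ is longer
than $e$.

Regard $\calj$ as a family of intervals of letters of the form. It can be
written down by inserting $O(g)$ brackets into the form. So there are
$e^{O(g)}$ possibilities for it. The family also determines the band to which
each arc belongs.

Let $\delta(J)$ be the number of sides in $J$ minus the largest number of
sides in a child of $J$, where the latter is zero if $J$ has no child. Let
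$\sigma\subseteq J$ be a side of the band of $J$, and let $s$ be its length.
Looking from $\sigma$ away from a largest child, we see:
\begin{equation}\label{eq:near_end}
\text{$\sigma$ lies within distance $\delta(J)\,s$ of one end of $J$.}
\end{equation}

An interval $[k\ell,(k+1)\ell]$, where $k\in\IZ$ and $\ell$ is a power of two,
is called \emph{dyadic}. It is \emph{branching} if both of its open halves
contain a corner.

\begin{lemma}\label{lem:budget}
We have $\sum_{J\in\calj}\log\delta(J)=O(g)$, and there are at most $12g$
branching intervals.
\end{lemma}

\begin{proof}
Let $r\ge1$. If $\delta(J)\ge2r+2$, then $J$ has two children with at least
$r$ sides each. The arcs with at least $r$ sides form a tree with at most
$12g/r$ leaves. Hence at most $12g/r$ arcs satisfy $\delta(J)\ge2r+2$. Summing
over $r=1,2,4,\dots$ proves the first claim.

Assign to a branching interval the largest corner in its open left half. This
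assignment is injective, because two dyadic intervals with a common interior
point are nested. There are at most $12g$ corners.
\end{proof}

\subsection{Removing one band}\label{subsec:step}

We attach to each arc $J$ a span $E_J$ that spells the word on $J$, and a
known number $d(J)$. For the root these are the constant $x$ and the number $L$.

Let $e$ be a band of length $s$. Let $\sigma$ be its left side and $\sigma'$
its right side, lying in the arcs $J$ and $J'$. Possibly $J=J'$. Suppose that
the data for $J$ and $J'$ have been constructed. The following procedure
constructs the data for their children. The bits it sends are the
\emph{message} of $e$.

\smallskip\noindent
\emph{Step 1: Resolving long periods.} As long as one of the flanks in $E_J$
or $E_{J'}$ has a top power $u^n$ with $|u|>s/100$, send $n$ in unary and
resolve that power.

Afterwards all periods and tails have length at most $s/100$. Between its two
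tails, each of the two spans consists of at most three \emph{central factors},
namely a power, a constant and a power.

\smallskip\noindent
\emph{Step 2: Choosing a window.} Put $d=1$ if $s<100$. Otherwise let $d$ be
the power of two with $s/24<d\le s/12$. In both cases $s<100d$.

A \emph{window} is a subinterval of $\sigma$ together with the subinterval of
$\sigma'$ paired with it, such that each of the two lies in a single central
factor. If $s<100$, no powers are left and the whole band is a window. If
$s\ge100$, discard $\lfloor s/100\rfloor$ letters at both ends of the band.
The ends of central factors cut the rest into at most five windows. So there
is a window of length greater than $s/6\ge2d$. Send which central factors
contain it.

If both are powers, we keep this window, and each child inherits the number
$d(\cdot)$ from its parent.

Otherwise one half of the window lies in a constant $c$. We take the half in
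$\sigma$ if there is a choice, and denote by $K\in\{J,J'\}$ the arc concerned.
Since $d$ is a non-decreasing function of $s$, we have $d\le d(K)$. Send
\[
j=\bigl\lfloor\log_2\bigl(\min\{d(K),|c|\}/d\bigr)\bigr\rfloor
\]
in unary. Now $d$ is known, and we put $d(\cdot)=d$ for all children of $J$
and $J'$. Send an end of $K$ as in~\eqref{eq:near_end}, and divide $c$ into
blocks of length $d$, starting from the corresponding end of $c$. Shrink the
window to a block that it contains, and send the number of this block. This
number is at most $100\,\delta(K)$. The word on the window is now known.

\smallskip\noindent
\emph{Step 3: Cutting the spans.} Let $\omega$ be the word on the half of the
window in $\sigma$. Let $P$ be the left endpoint of this half and $P'$ the
right endpoint of the other half. We cut $E_J$ at $P$ and $E_{J'}$ at $P'$.
There are three cases.

\begin{enumerate}[(a)]
\item \emph{Both halves lie in powers.} Shorten the window by less than one
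period so that $P$ lies at the start of a period $z$ of the power containing
it. By~\eqref{eq:FW} the period of the other power is a cyclic permutation of
$z^{-1}$. As $z$ is indivisible, the position of $P'$ within a period is known.

\item \emph{Exactly one half lies in a power.} The position of the point on
the constant side is known. The known word $\omega$ is longer than two periods
of the power. Hence the position of the other point within a period is known.
Let $z$ be the prefix of $\omega$ whose length is that of the period.

\item \emph{Both halves lie in constants.} The position of $P$ is known.
Using~\eqref{eq:near_end} for $J'$, send a number of size $O(\delta(J'))$ that
specifies an interval of length $d/2$ containing $P'$. Consider the points of
this interval at which an occurrence of $\omega^{-1}$ in the constant ends.
The distance between two of them is a period of $\omega$ and is at most $d/2$.
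By the theorem of Fine-Wilf it is a multiple of the least period $q$ of
$\omega$. If there is only one such point, or if $q>s/100$, there are at most
five points, and we send which of them is $P'$. Otherwise let $z$ be the
prefix of $\omega$ of length $q$. The word between the first and the last
point is a known power of $z^{-1}$. We turn it into a power by (M4). Then $P'$
lies at the end of a period or at an end of this power.
\end{enumerate}

In each case the moves (M1)--(M4) cut the spans at $P$ and $P'$. The total
depth grows by $O(1)$.

\smallskip\noindent
\emph{Step 4: Cancelling.} Reading an interval to the left means taking the
inverse of its expression. Suppose first that $J\neq J'$. Read $J$ from $P$ to
the right and $J'$ from $P'$ to the left. After applying (M3), the two
expressions are either flanks, or are $z^aU$ and $z^bV$ with flanks $U$ and
$V$. Here we insert a power $z^0$ if only one of them starts with a power of
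$z$. Indeed, what follows a central power in either direction is a flank, and
so is what follows a point of the central constant. The same holds with
$z^{-1}$ in place of $z$ if we read from $P$ to the left and from $P'$ to the
right. Cancel both pairs by Lemma~\ref{lem:two_flanks} or
Proposition~\ref{pro:cancel}~\eqref{can:two}.

Now suppose $J=J'$. The two outer parts are treated as before. The two halves
of the window cannot lie in the same power, as $z$ is not conjugate to
$z^{-1}$. A power created in case~(c) has length at most $d/2$, so it does not
reach $P$. Hence the part between $P$ and $P'$ is a constant or can be written
as $z^ac\,(z^{-1})^b$. Reduce it cyclically, using
Proposition~\ref{pro:cancel}~\eqref{can:one} in the second case.

All letters of $J$ and $J'$ outside $\sigma\cup\sigma'$ belong to bands that
are not longer than $e$. Since $\pi$ is taut, the letters removed in this step
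are exactly those of $\sigma$ and $\sigma'$. The remainders, inverted where we
have read to the left, are therefore spans for the children of $J$ and $J'$,
or they spell the empty word. We discard those of the second kind.

\smallskip
Two properties of the procedure will be needed.
\begin{equation}\label{eq:factor}
\begin{minipage}{0.82\textwidth}
Up to discarded factors, $E_J$ and $E_{J'}$ have been rewritten as products of
the spans of their children, an expression $B_e$ on $\sigma$, and the inverse
expression $B_e^{-1}$ on $\sigma'$.
\end{minipage}
\end{equation}
\begin{equation}\label{eq:short}
\text{All periods in the spans of the children have length at most $s/100$.}
\end{equation}
The second holds because the procedures of Section~\ref{sec:words} only
produce cyclic permutations and inverses of periods that are already present.

\subsection{The total length of the messages}

\begin{proposition}\label{pro:bits}
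The messages of all bands together consist of $O(g)$ bits.
\end{proposition}

\begin{proof}
The total depth of the spans of the remaining arcs is zero at the beginning.
It increases only in Step~3 and by the insertion of $z^0$, hence by $O(1)$ for
each band. So all decreases of the depth add up to $O(g)$. Consequently the
cheap procedures send $O(g)$ bits, and $O(g)$ powers are resolved in Step~1.
The positions in Steps~2 and~3 are sent in a self-delimiting binary code. They
take $\sum_JO(1+\log\delta(J))=O(g)$ bits by Lemma~\ref{lem:budget}. It remains
to bound the numbers sent in unary.

Consider a power $u^n$ resolved in Step~1 for a band of length $s$. The sides
in its arc have length at most $s<100|u|$. Let $\ell$ be the power of two with
$400|u|\le\ell<800|u|$. The interval occupied by $u^n$ contains at least
$n/800-2$ dyadic intervals of length $\ell$, and all of them are branching.
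None of them is obtained from a second resolved power. Indeed, the word on
such an interval has least period $|u|$. Different powers in one span do not
overlap, and by~\eqref{eq:short} all periods in the spans of smaller arcs
inside the given one have length at most $s/100<|u|$. Lemma~\ref{lem:budget}
now shows that the exponents $n$ add up to $O(g)$.

Consider a number $j$ sent in Step~2. Let $\ell$ be a power of two with
\[
400\,d\le\ell\le\min\{d(K),|c|\}/2 .
\]
There are at least $j-10$ such $\ell$. For each of them the interval occupied
by $c$ contains a dyadic interval of length $\ell$, which is branching because
$s<100d$. This interval is not obtained again later, since every arc $K_1$
properly contained in $K$ has $d(K_1)\le d<\ell$. By Lemma~\ref{lem:budget}
the numbers $j$ add up to $O(g)$ as well.
\end{proof}

\subsection{Proof of the upper bound}

\begin{proof}[Proof of Theorem~\ref{the:lines}]
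Choose for each incompressible representation a taut pairing as in
Lemma~\ref{lem:taut}. Define its \emph{code} to consist of the form $W$, the
family $\calj$, and the list of the messages, arranged in the order in which
the bands first occur in $W$. The order of the bands by length is not part of
the code. By Lemma~\ref{lem:forms} and Proposition~\ref{pro:bits} there are at
most $e^{O(g)}g^{2g}$ codes.

Let $\pi$ and $\pi'$ have the same code. The procedure for a band uses only
the data attached to its own arcs, and we know from $\calj$ which bands
produce these data. By induction along the order of the bands of $\pi$, the
two runs of the procedure for each band start from the same shapes and numbers
$d(\cdot)$ and make the same moves. So Lemma~\ref{lem:interpolation} applies.

A remainder is discarded in the first run if and only if it is discarded in
the second, as this is determined by $W$ and $\calj$. Its constants are then
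empty and its exponents vanish in both runs. Hence its interpolation is
trivial. Starting from the constant $x$ at the root and
applying~\eqref{eq:factor} repeatedly, we get
\[
x=W\bigl(B_{e_1}(t),\dots,B_{e_n}(t)\bigr)\qquad\text{for all }t\in\IZ,
\]
where $e_1,\dots,e_n$ are the bands. Compose the isomorphism
$H_g\to\pi_1(\Gamma_W)$ fixed for $W$ with $y_i\mapsto B_{e_i}(t)$. This is a
line which joins $h_\pi$ and $h_{\pi'}$. Thus the codes give the required
division into classes.
\end{proof}

\section{The lower bound}\label{sec:lower}

\begin{proposition}\label{pro:lower}
For all sufficiently large $g$ we have $\hat f'(g)\ge e^{-O(g)}g^{2g}$.
\end{proposition}

Throughout this section $g$ is large, and
\[
\ell=\lfloor\tfrac12\log_2g\rfloor,\qquad m=\lceil20g/\ln g\rceil,\qquad N=2^{14}.
\]

\subsection{Ribbon graphs with few short cycles}

Fix a planar tree with $4g-2$ trivalent vertices and $4g$ leaves. Index the
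half-edges at each trivalent vertex by $\IZ/3$ in their cyclic order, and fix
a corner at one of these vertices as base corner. A perfect matching of the
leaves yields a trivalent ribbon graph with $6g-3$ edges. By a formula of
Harer-Zagier~\cite{HZ}, the number of matchings for which this graph has one
boundary component, and hence genus $g$, is
\[
M_g=\frac{(4g)!}{4^g\,(2g+1)!}\;\ge\;\frac{g^{2g}}{2g}.
\]
Insert the $2g$ edges of the matching one at a time, always matching the first
unmatched leaf. Call such an edge \emph{special} if it closes a cycle of
length at most $\ell$ when it is inserted. Every cycle of length at most
$\ell$ contains a special edge.

\begin{lemma}\label{lem:special}
At least $M_g/2$ matchings give a ribbon graph with one boundary component and
fewer than $m$ special edges.
\end{lemma}

\begin{proof}
At each stage there are at most $4g$ choices, and at most
$9\cdot2^\ell\le9\sqrt g$ of them give a special edge. So the number of
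matchings with at least $m$ special edges is at most
\[
2^{2g}(4g)^{2g-m}(9\sqrt g)^m\;\le\;64^g\,g^{2g}\,g^{-m/4}\;\le\;(64e^{-5})^g\,g^{2g}.
\]
This is less than $M_g/2$, since $64e^{-5}<1$.
\end{proof}

\subsection{Labellings}

Let $\Gamma$ be a graph as in Lemma~\ref{lem:special}, and orient its edges.
Give the special edges distinct colours from $\{N+1,\dots,N+m\}$, and give the
other edges colours from $\{1,\dots,N\}$. Let $F$ be the free group on
\[
\{1,\dots,N+m\}\times\IZ/3\times\IZ/3 .
\]
Label an edge by $(\kappa,i,j)$, where $\kappa$ is its colour and $i$ and $j$
are the indices of its initial and terminal half-edge. We call $i$ the initial
and $j$ the terminal index of this letter. For the inverse letter the two are
interchanged.

The three letters leaving a vertex have different initial indices. So the
labelling is an immersion into the rose, and $\pi_1(\Gamma)$ embeds as a
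subgroup $K_\Gamma\subseteq F$. Reading the boundary from the base corner gives
a cyclically reduced word $x_\Gamma$ of length $12g-6$. The group $K_\Gamma$
is the image of an injective representation $H_g\to F$ of $x_\Gamma$.

\begin{lemma}\label{lem:labels}\
\begin{enumerate}
\item\label{lab:genus} The commutator length of $x_\Gamma$ is $g$;
\item\label{lab:roots} The colours can be chosen so that $K_\Gamma$ is closed
under taking roots.
\end{enumerate}
\end{lemma}

\begin{proof}
\eqref{lab:genus} A representation of least genus is incompressible. If this
genus were smaller than $g$, Lemma~\ref{lem:taut} would give a pairing of
$x_\Gamma$ whose graph has $6g-3$ edges and more than $4g-2$ vertices. It has
no vertex of valence one, so it would have one of valence two. Then the cyclic
word $x_\Gamma$ would contain two subwords $ab$ and $b^{-1}a^{-1}$ of length
two. But in $x_\Gamma$ the initial index of each letter exceeds the terminal
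index of the preceding letter by $1\in\IZ/3$. This cannot hold for both $ab$
and $b^{-1}a^{-1}$.

\eqref{lab:roots} Suppose $y^k\in K_\Gamma$ and $y\notin K_\Gamma$ for some
$k\ge2$. Write $y=rwr^{-1}$ as a reduced word with $w$ cyclically reduced.
Then $w^k$ labels a closed path at some vertex, while $w$ labels a path from
there to a different vertex. So $w^\infty$ can be read from two different
vertices. As the labelling is an immersion, the two paths are at different
vertices at all times. Hence they never use the same edge at the same time,
and they avoid the special edges. Their first $\ell$ edges
$\alpha_1,\dots,\alpha_\ell$ and $\beta_1,\dots,\beta_\ell$ therefore have
these properties: the $\alpha_i$ are pairwise distinct, $\alpha_i\ne\beta_i$,
and $\alpha_i$ and $\beta_i$ have the same colour.

Choose the colours of the non-special edges independently and uniformly. Fix
two paths without special edges that have the first two properties. At least
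$\ell/2$ of the $\ell$ conditions on their colours are independent. So all of
them hold with probability at most $N^{-\ell/2}=2^{-7\ell}$. Since
$g<4^{\ell+1}$, the number of pairs of paths of length $\ell$ without
backtracking is at most $(12g\,2^\ell)^2<48^2\,2^{6\ell}$. Hence $K_\Gamma$
fails to be root-closed with probability at most $48^2\,2^{-\ell}<1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:lower}]
Colour each graph from Lemma~\ref{lem:special} as in
Lemma~\ref{lem:labels}~\eqref{lab:roots}. At most $2m$ letters of $x_\Gamma$
have a colour greater than $N$. Since $m\log m=O(g)$, the number of possible
words $x_\Gamma$ is at most
\[
2^{12g}\,(18N)^{12g}\,(18m)^{2m}=e^{O(g)} .
\]
So one word $x$ arises from at least $e^{-O(g)}g^{2g}$ matchings.

The based labelled graph $\Gamma$ is the core of the covering of the rose that
belongs to $K_\Gamma$. It is therefore determined by $K_\Gamma$, and its labels
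record the indices of all half-edges. The matching can be recovered once we
know which edges form the fixed tree. Hence at most $2^{6g}$ matchings give
the same subgroup. Thus $x$ has commutator length $g$, and its admissible
representations of genus $g$ have at least $e^{-O(g)}g^{2g}$ different images.
The rank of $F$ is irrelevant by Proposition~\ref{pro:BF}~\eqref{BF:rank}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:growth}]
The upper bound follows from Theorem~\ref{the:lines} and
Lemma~\ref{lem:twists}. Proposition~\ref{pro:lower} gives the lower bound for
large $g$. The identity of $H_g$ shows $\hat f'(g)\ge1$ for all $g$, so the
remaining values of $g$ are covered by decreasing $c$.
\end{proof}

\end{document}
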